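\documentclass[a4paper,reqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hyp}{\mathrm{hyp}}

\title{BV pushforward and the Hamiltonian form\\ of local gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every perturbative BV theory on a compact manifold with non-characteristic boundary is equivalent, through auxiliary fields and a local canonical transformation, to a strict BV-BFV theory. For kinetic terms with constant coefficients we determine exactly which theories have a local Hamiltonian BFV form. All proper Poincar\'e-invariant theories do.
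\end{abstract}

\tableofcontents

\section{Introduction}

A gauge theory in the BV formalism induces a closed two-form on its boundary fields, and the BV-BFV axioms \cite{CMR} require the reduction of this form to be smooth. If it is, the theory is called \emph{strict}. The unreduced data always exist and are called \emph{lax} \cite{MSW}. Strictness depends on how a theory is presented. It fails for Palatini--Cartan gravity \cite{CS19}, Plebanski theory \cite{Sch}, the Nambu--Goto string \cite{MS} and the Jacobi action \cite{CS17}.

Sim\~ao, Cattaneo and Schiavina asked whether a lax theory can be replaced by a quasiisomorphic one that is strict \cite[Section 1]{SCS}. On a cylinder $\Sigma\times I$ there is an older and stronger question: does a local Lagrangian gauge theory have a \emph{local} Hamiltonian BFV form? Dirac's algorithm does not answer it, since it may require inverting differential operators on $\Sigma$. General comparisons of the two formalisms therefore assume locality, see \cite[Section 6]{BH}.

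Canepa and Cattaneo \cite{CC} solved the problem for Palatini--Cartan gravity on a cylinder. They found a canonical transformation that isolates a field $v$, together with its antifield, whose action is a nondegenerate quadratic form without derivatives. The BV pushforward along $v$ then leaves the AKSZ theory of the boundary BFV data. We show that this mechanism is general, provided that such Gaussian fields may first be added.

We work with formal power series around a classical solution, as in \cite{Cos,CG}. The gauge algebra may be open and reducible, and the interactions may contain any number of derivatives. The results are the following.
\begin{enumerate}
\item If $M$ is compact and the symbol of the linearized BV operator is exact on the conormal of $\partial M$, the theory is equivalent to a strict BV-BFV theory (Theorem~\ref{t:boundary}). This covers all elliptic theories, as well as the Plebanski, Nambu--Goto and Jacobi actions on non-null boundaries.
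\item A theory on a cylinder has a local Hamiltonian form if and only if its free part does. This is the case when the slices are non-characteristic (Theorem~\ref{t:cylinder}).
\item For kinetic terms with constant coefficients there is a necessary and sufficient algebraic condition (Theorem~\ref{t:criterion}). It holds for every proper Poincar\'e-invariant theory, whatever its masses and spins (Corollary~\ref{c:poincare}).
\end{enumerate}
The resulting boundary theory has finitely many fields and a symplectic form without derivatives. On a cylinder the construction reads as follows, where $\F$ is the given theory, $\F_H$ is Hamiltonian, and $\G,\G'$ are Gaussian.
\begin{center}
\begin{tikzcd}[row sep=3.5em, column sep=8em]
\F\times\G \arrow[d,"\text{BV pushforward}"'] \arrow[r,leftrightarrow,"\text{strong equivalence}","\text{Theorem \ref{t:cylinder}}"']
& \F_H\times\G' \arrow[d,"\text{BV pushforward}"'] & \\
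\F & \F_H \arrow[r,dashed,"\text{BV-BFV}"] & (V,b,\Theta)
\end{tikzcd}
\end{center}
This answers the question of \cite{SCS} in perturbation theory for non-characteristic boundaries. We make no claim about corners, renormalization or convergence. Remark~\ref{r:formal} shows that a hypothesis on a single background does not in general give more than a formal statement.

The general constructions known to us stop short of this. Descent gives boundary data that are only presymplectic \cite{Sha,MSW}. Parent formulations \cite{Gri} use infinitely many fields. The frameworks of \cite{BY,Rab} assume that the theory is topological normal to the boundary.

Besides the idea of \cite{CC}, we borrow several tools. Gaussian factors are the generalized auxiliary fields of \cite{DGH}. Lemma~\ref{l:finite} is a version of the finiteness theorem for non-characteristic restriction \cite{Kas}. The treatment of forms up to homotopy follows the algebraic theory of surgery \cite{Ran}, and Lemma~\ref{l:darboux} adapts Karoubi's proof of homotopy invariance of Witt groups \cite{Kar}. Lemma~\ref{l:poincare} is essentially in \cite{BH,BG}. The main new step is Theorem~\ref{t:free}.

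\subsection*{Summary of the paper}
Section~\ref{s:gen} gives the definitions, and Section~\ref{s:cyl} develops the calculus of complexes on a cylinder. Section~\ref{s:free} splits a free theory into a Hamiltonian and a Gaussian part. Section~\ref{s:int} adds the interactions, and Section~\ref{s:bdry} passes to manifolds with boundary. Two algebraic lemmas are proved in Appendix~\ref{a:alg}.

\section{Generalities on perturbative BV theories}\label{s:gen}

Let $M$ be an oriented $n$-manifold, possibly with boundary. Bundles are real, $\mathbb Z$-graded and, unless stated otherwise, of finite total rank. Fermions are included through an extra $\mathbb Z/2$-grading preserved by all maps and pairings, and in signs $|u|$ is the total parity. We write $X^!=X^*\otimes\wedge^nT^*M$.

A $k$-linear \emph{local functional} is the integral of a density-valued polydifferential operator, evaluated on sections with compact support in the interior. Total derivatives thus give zero. Graded symmetric functionals are identified with homogeneous polynomials. If $(X,d)$ is a complex of differential operators and $F$ is multilinear on $X$, we set
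\[
qF(u_1,\dots,u_k)=\sum_i(-1)^{|u_1|+\dots+|u_{i-1}|}F(u_1,\dots,du_i,\dots,u_k).
\]
Then $q^2=0$, and for functionals the words \emph{closed} and \emph{exact} refer to $q$.

\begin{definition}
A \emph{BV theory} on $M$ is a triple $\F=(E,\varpi,S)$. Here $\varpi$ is the integral of a fiberwise nondegenerate, graded skew pairing $E\otimes E\to\wedge^nT^*M$ of degree $-1$. The action $S=\sum_{k\ge2}S_k$ is a formal series of local functionals of degree $0$, with $S_k$ homogeneous of order $k$ in the fields, and $(S,S)=0$.

A \emph{strong equivalence} is a formal map $\Phi(u)=\Phi_1u+\Phi_2(u,u)+\cdots$ of degree $0$ that preserves the symplectic forms and the actions, where the $\Phi_k$ are polydifferential operators and $\Phi_1$ has a differential inverse.
\end{definition}

We write $Q=(S,\cdot)$ and $S_2(u)=\frac12\varpi(u,Du)$, and call $(E,\varpi,S_2)$ the \emph{free part}. A free theory is thus a complex $(E,D)$ on which $\varpi$ is closed, and $(S_2,F)=\pm qF$.

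\subsection{Gaussian factors and equivalence}

\begin{definition}\label{d:equiv}
Let $A$ be the integral of a fiberwise nondegenerate, graded symmetric pairing of degree $0$ on a bundle $L$. The \emph{Gaussian theory} $\G(L,A)$ has fields $(v,v^\dag)\in\Gamma(L\oplus L^![-1])$, the canonical symplectic form, and action $\frac12A(v,v)$. Two theories $\F$ and $\F'$ are \emph{equivalent} if $\F\times\G$ and $\F'\times\G'$ are strongly equivalent for some Gaussian $\G$ and $\G'$.
\end{definition}

The theory $\F\times\G$ is a BV product in the sense of \cite{CC}. The integral over the Lagrangian $\{v^\dag=0\}$ does not depend on the other fields, so the normalized BV pushforward is exactly $\F$. Equivalent theories are therefore pushforwards of one and the same theory. For the general relation between pushforwards and quasiisomorphisms see \cite{CM}. In our case it is elementary.

\begin{remark}\label{r:quasi}
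The lax BV-BFV complex of \cite{MSW,SCS} consists of local forms with differential $L_Q-d_M$. A strong equivalence induces an isomorphism of these complexes. On $\F\times\G$ we have $Qv^\dag=\pm Av$ and $Qv=0$. Let $R$ be the evolutionary vector field that sends $Qv^\dag$ to $v^\dag$ and kills $v^\dag$ and the fields of $\F$. Then $[L_Q-d_M,L_R]$ counts the Gaussian variables. Hence equivalent theories have quasiisomorphic lax complexes.
\end{remark}

\subsection{Hamiltonian theories}

Let $N=\Sigma\times I$, where $\Sigma$ is closed or equal to $\R^{n-1}$, and $I$ is an interval with coordinate $t$. We identify bundles on $N$ with pullbacks from $\Sigma$. An operator is \emph{tangential} if it contains no $\partial_t$; its coefficients may depend on $t$. A \emph{tangential functional} is the integral over $\Sigma$ alone of a tangential polydifferential density. Its values are functions of $t$.

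\begin{definition}
Let $b$ be the integral over $\Sigma$ of a fiberwise nondegenerate, graded skew pairing of degree $0$ on a bundle $V\to\Sigma$. A BV theory on $N$ is \emph{Hamiltonian} if its fields are $Z=z+dt\,y\in\Omega^\bullet(I,\Gamma(V))$ and
\begin{equation}\label{e:ham}
\varpi(Z,Z')=\int_Ib(Z,Z'),\qquad S=\int_I\Big(\tfrac12b(Z,d_IZ)+\Theta(Z)+dt\,H(Z)\Big),
\end{equation}
where $\Theta$ and $H$ are formal series of tangential functionals on $V$, of degrees $1$ and $0$.
\end{definition}

This is the BV action of a BFV system with charge $\Theta$ and Hamiltonian $H$ \cite{FH,GD}. We use the basic property of the AKSZ construction \cite{AKSZ}: the map $\Theta+dt\,H\mapsto\int_I(\Theta(Z)+dt\,H(Z))$ carries the $\Omega^\bullet(I)$-linear Poisson bracket of $b$ to the BV bracket, up to sign. In particular the master equation implies $\{\Theta,\Theta\}=0$.

\subsection{Non-characteristic hypersurfaces}

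To allow fields of different orders we use weights, as in \cite{DN}. A \emph{weighted} bundle is a finite sum $X=\bigoplus_{w\in\R}X_w$ of graded bundles. An operator \emph{respects weights} if its block $X_w\to Y_{w'}$ has order at most $w'-w$, and in particular vanishes for $w'<w$. Its \emph{symbol} keeps the terms of order exactly $w'-w$.

\begin{definition}
A theory is \emph{weighted} if $E$ is weighted, $D$ respects weights, and $\varpi$ pairs $E_w$ only with $E_{1-w}$. A covector is \emph{non-characteristic} if the symbol of $D$ at it is an exact complex. A hypersurface is non-characteristic if its nonzero conormals are.
\end{definition}

On a cylinder we consider two hypotheses. Neither involves the interactions.
\begin{itemize}
\item[(W)] $\Sigma$ is closed, the theory is weighted, and $dt$ is everywhere non-characteristic.
\item[(C)] $N=\R^{n-1}\times\R$, the bundle $E$ is trivial, and $\varpi$ and $D=D(\partial_1,\dots,\partial_n)$ have constant coefficients, with $\partial_n=\partial_t$. There is a real polynomial $P(p_1,\dots,p_n)$, monic in $p_n$, such that the complex $D(p)$ is exact for all $p\in\CC^n$ with $P(p)\ne0$.
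\end{itemize}

\section{Complexes on cylinders}\label{s:cyl}

\subsection{Admissible operators}

We treat the two hypotheses together. In case (W) all bundles are weighted, and an operator is \emph{admissible} if it respects weights. Its \emph{diagonal part} consists of the blocks with $w'=w$. This is a bundle map, and taking it commutes with products and adjoints. An operator is \emph{algebraic} if it equals its diagonal part. In case (C) all bundles are trivial, admissible operators are those with constant coefficients, algebraic ones are constant matrices, and weights are to be ignored.

Until the end of Section~\ref{s:free} all operators, including inverses and homotopies, are admissible. Let $X(k)$ be $X$ with weights raised by $k$, so that $\partial_t\colon X\to X(1)$ is admissible. We also use infinite products such as $\prod_{k\ge0}X(k)$. On them each functional, and each component of an operator, must depend on finitely many factors.

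A \emph{bulk form} is a bilinear local functional on $N$, and a \emph{tangential form} is a bilinear tangential functional. A form $\beta$ defines an operator $\beta^\flat\colon X\to X^!$, $u\mapsto\beta(u,\cdot)$. It has \emph{weight} $c$ if $\beta^\flat$ is admissible when the dual of $X_w$ is given weight $c-w$. Bulk forms have weight $1$, and tangential forms have weight $0$ unless stated otherwise. We call $\beta$ \emph{nondegenerate} if $\beta^\flat$ is invertible, and \emph{algebraic} if $\beta^\flat$ is.

The \emph{hyperbolic form} $\hyp(G)$ on $G\oplus G^!$ is the graded symmetric or skew part, as needed, of $((g,\lambda),(g',\lambda'))\mapsto\lambda(g')$. It is nondegenerate and algebraic, and can be given any degree by shifting $G^!$.

\begin{lemma}\label{l:darboux}
The following hold in finite rank, both for all operators and for tangential ones.
\begin{enumerate}
\item The image of an idempotent of degree $0$ is isomorphic to a bundle.
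\item Let $\beta$ be a nondegenerate graded symmetric or skew form of degree $0$ on $X$. Then $\beta\oplus\hyp(G)$ is isometric to an algebraic form for some $G$. If $X$ lies in degree $0$, so does $G$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:alg}. If $d\kappa+\kappa d=1$ on a complex of finite rank, the first statement applied to $\kappa d$ and $d\kappa$ splits it as $L\oplus dL$, with $d\colon L\to dL$ invertible.

We freely use three standard facts. A chain map is a homotopy equivalence if and only if its cone is contractible. The five lemma holds for homotopy equivalences between degreewise split short exact sequences. Homotopic chain maps pull a closed skew form back to forms that differ by $q$ of a skew form.

\subsection{Evolution complexes}\label{s:evol}

An \emph{evolution complex} is a complex $(Y,d)$ of tangential operators with a \emph{connection}, that is, an operator $\nabla=\partial_t+h\colon Y\to Y(1)$ of degree $0$ that commutes with $d$, with $h$ tangential. It defines the complex $\Omega Y=Y\oplus dt\,Y(1)$ with differential
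\[
D(z+dt\,y)=dz+dt\,(\nabla z-dy).
\]
Let $\Theta,H$ be $k$-linear tangential functionals on $Y$, and let $Z_i=z_i+dt\,y_i$. Write $\partial_t\Theta$ for the total derivative of $\Theta(z_1,\dots,z_k)$, and set
\begin{align*}
\nabla\Theta&=\partial_t\Theta-\sum_i\Theta(z_1,\dots,\nabla z_i,\dots,z_k),\\
\rho\Theta&=\sum_i(-1)^{|z_1|+\dots+|z_{i-1}|}\Theta(z_1,\dots,y_i,\dots,z_k),\\
T(\Theta,H)&=\int_Idt\,\big(\rho\Theta+H(z_1,\dots,z_k)\big).
\end{align*}
Then $\nabla\Theta$ is tangential. The local functional $T(\Theta,H)$ on $\Omega Y$ is the one appearing in \eqref{e:ham}, up to the sign convention for $\Theta$. The map $T$ is injective and preserves graded symmetry and skew-symmetry. The maps $\ev(Z)=z$ and $\iota(Z)=y$ satisfy $\ev\,D=d\,\ev$ and $\iota D+d\iota=\nabla\ev$. Hence
\begin{equation}\label{e:T}
q\rho\Theta=-\rho q\Theta+\partial_t\Theta-\nabla\Theta,\qquad qT(\Theta,H)=T(-q\Theta,\,qH-\nabla\Theta).
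\end{equation}
If $b$ and $a$ are tangential forms of weights $0$ and $1$, then $T(b,a)$ is a bulk form.

Given a tangential chain map $i\colon Y'\to Y$ and a tangential $\gamma\colon Y'\to Y(1)$ of degree $-1$, put $i_\gamma(z+dt\,y)=iz+dt\,(iy+\gamma z)$. This is a chain map $\Omega Y'\to\Omega Y$ if and only if
\begin{equation}\label{e:chain}
\nabla i-i\nabla'=d\gamma+\gamma d.
\end{equation}
Moreover $i_\gamma^*T(b,a)=T(i^*b,\tilde a)$, where
\begin{equation}\label{e:pull}
\tilde a(z,z')=a(iz,iz')+b(\gamma z,iz')+(-1)^{|z|}b(iz,\gamma z').
\end{equation}

\begin{lemma}\label{l:transfer}
Let $i\colon Y'\to Y$ be a tangential homotopy equivalence from a tangential complex to an evolution complex. There are a connection on $Y'$ and a map $\gamma$ such that $i_\gamma$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $s$ be a homotopy inverse, with $1-si=d\kappa'+\kappa'd$ and $1-is=d\kappa+\kappa d$. The operator $\nabla''=s\nabla i+d\kappa'\partial_t+\kappa'\partial_td$ commutes with $d$, and its coefficient of $\partial_t$ is $1$. So it is a connection, and $c=\nabla i-i\nabla''$ is a tangential chain map. Then $\nabla'=\nabla''+sc$ and $\gamma=\kappa c$ satisfy \eqref{e:chain}. Now apply the five lemma to $0\to dt\,Y(1)\to\Omega Y\to Y\to0$.
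\end{proof}

\subsection{Transversal jets}\label{s:jets}

Let $JX=\prod_{k\ge0}X(k)$ and $ju=(\partial_t^ku)_{k\ge0}$. Finitely many components of $ju$ can be prescribed freely at any given time. So tangential operators and functionals on $JX$ are determined by their values on sections $ju$. Each operator $F\colon X\to Y$ induces a unique tangential $JF\colon JX\to JY$ with $JF\,j=jF$, and $J$ is an additive functor.

Put $(\nabla u)_k=\partial_tu_k-u_{k+1}$, so that $\nabla j=0$. The commutator of $\nabla$ and $JF$ is tangential and kills every $ju$, so it vanishes. Thus $JX$ is an evolution complex whenever $X$ is a complex.

\begin{lemma}\label{l:jets}
Let $X$ be a complex and $Y$ an evolution complex, both of finite rank.
\begin{enumerate}
\item The map $j\colon X\to\Omega JX$ is a homotopy equivalence.
\item The map $\ev\colon J\Omega Y\to Y$ is the projection in a tangential decomposition of $J\Omega Y$ as the sum of $Y$ and a contractible complex.
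\item Let $f$ be a $k$-linear tangential functional on $JX$, $k\ge2$, with $\int_Idt\,f(ju_1,\dots,ju_k)=0$. There is a unique tangential $g$ on $JX$ such that $f=\partial_tg$ on sections $ju$. If $f$ is a form of weight $1$, then $g$ has weight $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $u\mapsto(u_0,\nabla u)$ is inverted by the recursion $u_{k+1}=\partial_tu_k-(\nabla u)_k$. So $j$ and $\nabla$ form a degreewise split exact sequence $0\to X\to JX\to JX(1)\to0$. The complex $\Omega JX$ is the shifted cone of $\nabla$, which gives the claim.

(2) Use on $J\Omega Y$ the coordinates $z$, $\eta_m=\nabla^my$ and $\zeta_m=\nabla^m(\nabla z-dy)$, for $m\ge0$. They are related to the jets of $z$ and $y$ by a triangular tangential substitution with unit diagonal. In these coordinates the differential is $(z,\eta,\zeta)\mapsto(dz,\zeta,0)$.

(3) Integrating by parts gives $f=\partial_tg+\int_\Sigma\langle R(u_1,\dots,u_{k-1}),u_k\rangle$ with $R$ polydifferential, and the hypothesis forces $R=0$. Each term of $g$ has at least one time derivative fewer than the term of $f$ it comes from, which gives the weight. If $\partial_tg=0$, then $g$ vanishes on sections with compact support in $t$, so $g=0$.
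\end{proof}

By uniqueness, $g$ has the same symmetry as $f$. Sections~\ref{s:evol} and~\ref{s:jets} do not use Lemma~\ref{l:darboux}, so they remain valid if all differential operators are declared admissible.

\section{From a free BV theory to a BV product}\label{s:free}

This section proves the linear case of our results.

\begin{theorem}\label{t:free}
Let $\F$ be a free theory satisfying \textup{(W)} or \textup{(C)}. There are Gaussian theories $\G,\G'$, a free Hamiltonian theory $\F_H$, and an admissible linear strong equivalence
\[
\Phi\colon\F_H\times\G'\to\F\times\G.
\]
All the symplectic and Gaussian forms involved are algebraic.
\end{theorem}

We first replace $JE$ by a finite complex. We then make the boundary form on it nondegenerate, and finally show that what was discarded is Gaussian.

\subsection{A finite model for the boundary fields}

The next lemma is the only place where the exactness assumptions are used.

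\begin{lemma}\label{l:finite}
The complex $JE$ is tangentially homotopy equivalent to a complex $W$ of finite rank.
\end{lemma}

\begin{proof}
\emph{Case} (W). Let $m$ be the largest weight of $E$. The components of $JE$ of weight greater than $m$ form a degreewise split subcomplex $J'$, with quotient $W$ of finite rank. It suffices to contract $J'$.

For $s>m$, the part of $JE$ of weight $s$ is $\bigoplus_{w\in s+\mathbb Z}E_w(s-w)$. On it the diagonal part of $JD$ is the symbol of $D$ at $dt$. This symbol preserves weights modulo $\mathbb Z$, so each such part is an exact complex of vector bundles. Choose bundle maps contracting them, and let $\kappa$ be their product. Then $JD\,\kappa+\kappa\,JD=1+\nu$ on $J'$, where $\nu$ commutes with $JD$ and strictly raises weights. Only finitely many weights lie below any bound, so $\sum_l(-\nu)^l$ is a finite sum in each component. Hence $\kappa(1+\nu)^{-1}$ contracts $J'$.

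\emph{Case} (C). Let $\cP=\R[p_1,\dots,p_n]$ and $\cP'=\R[p_1,\dots,p_{n-1}]$. Transposition identifies tangential operators with maps of free $\cP'$-modules. It takes $JE$ to $\cM=\cP\otimes E^*$, with the transpose of $D(p)$ as differential. By Nakayama's lemma, $H^\bullet(\cM)\otimes\CC$ is supported in $\{P=0\}$. By the Nullstellensatz, a power of $P$ kills $H^\bullet(\cM)$. Since $P$ is monic in $p_n$, this cohomology is finitely generated over $\cP'$.

The ring $\cP'$ is Noetherian of finite global dimension. Hence $\cM$ is quasiisomorphic to a bounded complex of finitely generated projective $\cP'$-modules, and these are free by Lemma~\ref{l:darboux}. Quasiisomorphic bounded complexes of projectives are homotopy equivalent.
\end{proof}

\subsection{Nondegeneracy of the boundary form}

Write $\varpi=\int_Idt\,a$, and regard $a$ as a tangential form of weight $1$ on $JE$. Since $q\varpi=0$, Lemma~\ref{l:jets}(3) gives a skew form $b_J$ of degree $0$ on $JE$ with $qa=\partial_tb_J$ on sections $ju$. This is the unreduced boundary two-form of the free theory. Uniqueness gives $qb_J=0$, and $\nabla j=0$ gives $\nabla b_J=qa$. By \eqref{e:T},
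\begin{equation}\label{e:green}
qT(b_J,a)=0,\qquad j^*T(b_J,a)=\varpi.
\end{equation}

\begin{lemma}\label{l:nondeg}
Let $i\colon Y\to JE$ be a tangential homotopy equivalence with $Y$ of finite rank, and let $b_Y=i^*b_J$.
\begin{enumerate}
\item There are a connection on $Y$, a skew tangential form $a_Y$ of weight $1$, and a homotopy equivalence $f\colon\Omega Y\to E$ such that $T(b_Y,a_Y)-f^*\varpi$ is exact.
\item The map $b_Y^\flat\colon Y\to Y^!$ is a tangential homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $i_\gamma$ from Lemma~\ref{l:transfer}, and define $a_Y$ by $i_\gamma^*T(b_J,a)=T(b_Y,a_Y)$. Let $f$ be $i_\gamma$ followed by a homotopy inverse of $j$. Then $jf$ is homotopic to $i_\gamma$, and \eqref{e:green} gives the claim.

(2) By (1), $T(b_Y,a_Y)^\flat$ is homotopic to $f^!\varpi^\flat f$. Since $\varpi^\flat$ is invertible, it is a homotopy equivalence $\Omega Y\to(\Omega Y)^!$. Give $Y^!$ the differential and connection for which the evaluation pairing $e$ satisfies $qe=\nabla e=0$. The pairing $T(e,0)$ is closed by \eqref{e:T}, and it identifies $(\Omega Y)^!$ with $\Omega(Y^!)$. Our homotopy equivalence becomes
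\[
\psi(z+dt\,y)=b_Y^\flat z+dt\,(b_Y^\flat y+a_Y^\flat z).
\]
Then $J\psi$ is a tangential homotopy equivalence, and $\ev\circ J\psi=b_Y^\flat\circ\ev$. We conclude by Lemma~\ref{l:jets}(2).
\end{proof}

Nondegeneracy up to homotopy can be made strict. The proof is in Appendix~\ref{a:alg}.

\begin{lemma}\label{l:strict}
Let $b_W$ be a closed skew tangential form of degree $0$ on a tangential complex $W$ of finite rank, such that $b_W^\flat$ is a tangential homotopy equivalence. There are a tangential complex $V$ of finite rank, a closed, nondegenerate, algebraic skew form $b$ on $V$, and a tangential homotopy equivalence $r\colon W\to V$ with $r^*b=b_W$.
\end{lemma}

\subsection{The Gaussian complement}

\begin{proposition}\label{p:split}
Let $\F$ and $\F'$ be free theories with admissible differentials and algebraic symplectic forms. Let $f\colon E'\to E$ be a homotopy equivalence with $\varpi'-f^*\varpi=q\eta$, where $\eta$ is a skew bulk form. Then there is an admissible linear strong equivalence $\F'\times\G'\to\F\times\G$, for Gaussian theories $\G,\G'$ with algebraic forms.
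\end{proposition}

\begin{proof}
\emph{Step 1: contractible complexes.} Let $(X,D)$ be contractible, of finite rank, with a closed nondegenerate skew bulk form $\omega$ of degree $-1$. We claim that $X$ becomes Gaussian after adding a Gaussian theory.

Write $X=L_0\oplus B$ with $B=DL_0=\ker D$. Closedness of $\omega$ makes $B$ isotropic. The isomorphism $\omega^\flat$ maps $\ker D$ onto the kernel of the dual differential, which is the annihilator of $B$. So $\omega$ identifies $B$ with $L_0^![-1]$. Define $\tau\colon L_0\to B$ by $\omega(\tau u,u')=-\frac12\omega(u,u')$ for $u'\in L_0$. The graph $L$ of $\tau$ is isotropic, and $X=L\oplus DL$.

The form $A(u,u')=-\omega(Du,u')$ on $L$ is nondegenerate, graded symmetric and of degree $0$. Thus $X\cong\G(L,A)$, except that $A$ may contain derivatives. By Lemma~\ref{l:darboux}, some $A\oplus\hyp(G)$ is isometric to an algebraic form. The cotangent lift of this isometry proves the claim.

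\emph{Step 2: making $f$ isometric.} Let $U=E'\oplus E'^!$, with $E'^!$ shifted so that $\phi(u)=(u,\eta^\flat u)$ has degree $0$. The skew hyperbolic form $\eta_U$ satisfies $\phi^*\eta_U=\eta$. Let $K=U\oplus U[1]$ with differential $(x,x')\mapsto(x',0)$, and let $\mathrm{pr}(x,x')=x$. Then $K$ is contractible, and $\omega_K=q(\mathrm{pr}^*\eta_U)$ is closed and nondegenerate. The chain map $k(u)=(\phi u,\phi D'u)$ satisfies $k^*\omega_K=q\eta$. Therefore
\[
g=(f,k)\colon E'\to E\oplus K
\]
is a homotopy equivalence with $g^*(\varpi\oplus\omega_K)=\varpi'$.

\emph{Step 3: the complement.} The adjoint $g^\dag$ of $g$ with respect to these forms is a chain map, and $g^\dag g=1$. Let $X$ be the image of the idempotent $1-gg^\dag$. We get an orthogonal decomposition of complexes $E\oplus K\cong E'\oplus X$. Since $g$ is a homotopy equivalence, $X$ is contractible. Now add to both sides the Gaussian theories that Step~1 provides for $K$ and for $X$.
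\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
By Lemmas~\ref{l:finite} and~\ref{l:nondeg}(2), we can apply Lemma~\ref{l:strict} to $W$ with the pullback of $b_J$. Composing a homotopy inverse of $r$ with $W\to JE$ gives a tangential homotopy equivalence $i\colon V\to JE$. It satisfies $i^*b_J=b+q\eta$ for a skew tangential form $\eta$.

Lemma~\ref{l:nondeg}(1) provides $\nabla$, $a_V$ and $f\colon\Omega V\to E$. By \eqref{e:T},
\[
T(i^*b_J,a_V)+qT(\eta,0)=T(b,a'),\qquad a'=a_V-\nabla\eta.
\]
Define $\gamma$ by $b(\gamma z,z')=-\frac12a'(z,z')$, and put $\nabla'=\nabla-d\gamma-\gamma d$. By \eqref{e:chain}, $1_\gamma$ is an isomorphism from $\Omega V$ with $\nabla'$ to $\Omega V$ with $\nabla$. By \eqref{e:pull}, it pulls $T(b,a')$ back to $T(b,0)$. Hence $T(b,0)-(f\circ1_\gamma)^*\varpi$ is exact. In particular $T(b,0)$ is closed, so $\nabla'b=0$.

The pairing $b$ may depend on $t$. It becomes constant if we identify $V$ with a pullback by parallel transport along $\partial_t+\frac12(b^\flat)^{-1}(\partial_tb^\flat)$, which preserves weights. Then $d$ and $\nabla'-\partial_t$ are tangential and skew-adjoint for $b$. So they are generated by quadratic tangential functionals $\Theta_2$ and $H_2$, and $(\Omega V,T(b,0))$ is a free Hamiltonian theory. Proposition~\ref{p:split}, applied to $f\circ1_\gamma$, completes the proof.
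\end{proof}

\section{BV pushforward of interacting theories}\label{s:int}

From now on operators need not be admissible.

\subsection{Decoupling the interactions}

Let $X=\Omega V\oplus K$ be the complex of a free Hamiltonian theory times a Gaussian one. A functional on $X$ is \emph{transgressed} if it equals $T(\Theta,H)$ for tangential functionals $\Theta,H$ on $V$. By the AKSZ property, transgressed functionals are closed under the BV bracket.

\begin{lemma}\label{l:poincare}
Let $F$ be a local functional on $X$, homogeneous of order $k\ge2$. If $qF$ is transgressed, then $F$ is the sum of a transgressed functional and an exact one.
\end{lemma}

\begin{proof}
Let $\cT$ and $\cT_V$ be the complexes of graded symmetric $k$-linear tangential functionals on $JX$ and on $V$. By Lemma~\ref{l:jets}(2) and the contractibility of $K$, the map $\ev\colon JX\to V$ is a split surjective tangential homotopy equivalence. So $\cT_V$ embeds in $\cT$, and $\cT/\cT_V$ is acyclic.

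Write $F=\int_Idt\,f$ with $f\in\cT$, and $qF=T(\Theta,H)$. From $q^2F=0$, \eqref{e:T} and the injectivity of $T$, we get $q\Theta=0$ and $qH=\nabla\Theta$. Lemma~\ref{l:jets}(3) gives $g\in\cT$ with
\[
qf=\rho\Theta+H+\partial_tg.
\]
Applying $q$ and using \eqref{e:T}, we find $\partial_t(\Theta+qg)=0$. Hence $qg=-\Theta\in\cT_V$. By acyclicity, $g=\Theta'+qg'$ with $\Theta'\in\cT_V$, and then $q\Theta'=-\Theta$. Using \eqref{e:T} again,
\[
q(f-\rho\Theta'-\partial_tg')=H+\nabla\Theta'\in\cT_V.
\]
So $f-\rho\Theta'-\partial_tg'=H'+qf'$ with $H'\in\cT_V$. Integrating gives $F=T(\Theta',H')+q\int_Idt\,f'$.
\end{proof}

\begin{theorem}\label{t:cylinder}
A BV theory on a cylinder is equivalent to a Hamiltonian theory if and only if its free part is. In particular, if $\F$ satisfies \textup{(W)} or \textup{(C)}, there is a strong equivalence $\F\times\G\cong\F_H\times\G'$ with $\F_H$ Hamiltonian and $\G,\G'$ Gaussian. Thus $\F_H$ is a BV pushforward of $\F\times\G$.
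\end{theorem}

\begin{proof}
The linear part of a strong equivalence is a strong equivalence of the free parts. This proves necessity. For sufficiency it lets us assume, after adding a Gaussian factor and changing variables linearly, that the free part is $X$.

Let $k\ge3$, and suppose that $S_3,\dots,S_{k-1}$ are transgressed. The master equation in order $k$ reads
\[
(S_2,S_k)=-\frac12\sum_{l=3}^{k-1}(S_l,S_{k+2-l}).
\]
Its right-hand side is transgressed. By Lemma~\ref{l:poincare}, $S_k=T(\Theta_k,H_k)+(S_2,R_k)$ with $R_k$ local, of order $k$ and degree $-1$. The time-one flow of the derivation $-(\cdot,R_k)$ is a formal local symplectomorphism. It leaves $S_2,\dots,S_{k-1}$ unchanged and replaces $S_k$ by $T(\Theta_k,H_k)$.

This flow differs from the identity only in orders at least $k-1$, so the infinite composition is defined order by order. In the limit all interactions are transgressed. In particular they do not involve $K$, and the theory is $\F_H\times\G'$. The remaining statements follow from Theorem~\ref{t:free}.
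\end{proof}

In case (C) all the homotopies above have constant coefficients. So if the interactions are translation invariant, then $\F_H$ and the equivalence can be chosen translation invariant.

\subsection{The criterion for constant coefficients}

\begin{theorem}\label{t:criterion}
Let $\F$ be a BV theory on $\R^{n-1}\times\R$ whose free part has constant coefficients. Then $\F$ is equivalent to a Hamiltonian theory if and only if there is a polynomial $P$, monic in $p_n$, such that $D(p)$ is exact for all $p\in\CC^n$ with $P(p)\ne0$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{t:cylinder}, after replacing $P$ by $P\overline P$ if it is not real. Conversely, an equivalence makes $E$ homotopy equivalent to some $\Omega V$, through operators with smooth coefficients. By Lemma~\ref{l:jets}(2), the identity of $JE$ is then tangentially homotopic to a map that factors through $V$. This map depends on finitely many components $u_0,\dots,u_l$.

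With the notation of Lemma~\ref{l:finite}, the tangential operators from $JE$ to functions form the complex $C^\infty(\R^n)\otimes_\R\cM$. Compose a cocycle of $\cM$ with the homotopy formula, and evaluate the coefficients at one point. This shows that it is cohomologous in $\cM$ to a cocycle of degree at most $l$ in $p_n$. Such cocycles form a finitely generated module over the Noetherian ring $\cP'$. So $H^\bullet(\cM)$ is finitely generated over $\cP'$.

By the Cayley--Hamilton theorem, some $P$ monic in $p_n$ kills $H^\bullet(\cM)$. Then $\cM[P^{-1}]$ is a bounded exact complex of free modules. It is therefore split, and it remains exact at every $p$ with $P(p)\neq0$.
\end{proof}

Call such a theory \emph{proper} if $\operatorname{rank}D(p)=\frac12\operatorname{rank}E$ for some $p$, that is, if $D(p)$ is exact for some $p$. This is the usual rank condition on the Hessian of a BV action, which is needed for a propagator to exist.

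\begin{corollary}\label{c:poincare}
Let $\F$ be a proper BV theory on Minkowski space of dimension $n\ge2$, with Poincar\'e-invariant free part. For every linear function $t$ with $dt$ non-null, $\F$ is equivalent to a Hamiltonian theory with time $t$.
\end{corollary}

\begin{proof}
The set $\Xi\subset\CC^n$ where $D(p)$ is not exact is algebraic and different from $\CC^n$. It is invariant under the connected Lorentz group, hence under its Zariski closure $SO(n,\CC)$. Each quadric $\{p^2=c\}$ with $c\ne0$ is a single orbit. If $\Xi$ met infinitely many of them, it would contain every non-null line through $0$, and hence all of $\CC^n$. So $\Xi$ lies in the zero set of a finite product $p^2\prod_i(p^2-c_i)$. Since $dt$ is non-null, a multiple of this polynomial is monic in $p_n$.
\end{proof}

\begin{remark}\label{r:formal}
The obstruction to strictness is already present for formal series. For the Lagrangian $\frac12\dot x^2+\ddot x^3$, the boundary two-form has rank $2$ at the origin, while its square is a nonzero multiple of $\ddot x^2\,\delta x\,\delta\dot x\,\delta\ddot x\,\delta\dddot x$. So it has no smooth reduction, even formally.

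On the other hand, our conclusion need not extend to nearby backgrounds. Take $\frac12\phi_t^2+\frac12\phi\,\phi_{tx}^2$ on $\R^2$. Around the constant solution $\phi=c$ we have $D(p)=\pm p_t^2(1-cp_x^2)$. For $c\ne0$ this vanishes on a line $p_x=\mathrm{const}$. By Theorem~\ref{t:criterion}, the theory has a Hamiltonian form around $\phi=0$ and around no other constant.
\end{remark}

\section{Manifolds with boundary}\label{s:bdry}

\subsection{The strict BV-BFV theory}

Let $M$ be compact with boundary $\Sigma$. Choose a density for $S$, so that $S$ is defined on all fields. Following \cite{CMR}, the theory is a \emph{strict BV-BFV theory} if there are an exact BFV manifold $(\mathcal F^\partial,\alpha^\partial,S^\partial,Q^\partial)$ and a surjective submersion $\pi$ from the bulk fields to $\mathcal F^\partial$, such that $Q$ and $Q^\partial$ are $\pi$-related and
\begin{equation}\label{e:bvbfv}
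\iota_Q\varpi=\delta S+\pi^*\alpha^\partial.
\end{equation}
Here $\delta\alpha^\partial$ is symplectic of degree $0$, and $Q^\partial$ is cohomological with Hamiltonian $S^\partial$.

\begin{theorem}\label{t:boundary}
Let $\F$ be a weighted BV theory on a compact manifold $M$ with non-characteristic boundary. There is a Gaussian theory $\G$ on $M$ such that $\F\times\G$ is strongly equivalent to a strict BV-BFV theory. On a collar, the latter is the product of a Hamiltonian theory \eqref{e:ham} and a Gaussian one. Its boundary theory is $(\Gamma(V),b,\Theta|_{t=0})$, up to orientation signs.
\end{theorem}

\begin{proof}
\emph{Step 1: the free part.} Exactness of the symbol is an open condition, so (W) holds on some collar $N=\Sigma\times[0,1)$. Apply Theorem~\ref{t:free} there, obtaining $\Phi$ and $\G=\G(L,A)$. We may assume that $\G$ extends to $M$. Indeed $A\oplus(-A)\cong\hyp(L)$, and $L\oplus L'$ is trivial in each degree and weight for some $L'$. So it suffices to add to both sides the Gaussian theory with form $(-A)\oplus\hyp(L')$.

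The symplectic forms are algebraic, so the diagonal part $\Phi_0$ is a symplectic bundle isomorphism. Then $\Phi\Phi_0^{-1}$ is a unipotent symplectic operator on the fields of $\F\times\G$ over $N$. Its logarithm $\ell$ is a skew-adjoint differential operator that strictly raises weights.

Let $\chi(t)$ be supported in $[0,1)$ and equal to $1$ on $[0,\frac12]$. The operator $\chi\ell\chi$ is defined on $M$, is skew-adjoint, and is nilpotent because it strictly raises weights. Hence $\exp(\chi\ell\chi)$ is an invertible symplectic differential operator on $M$. Pull the action back by it. On $\{t<\frac12\}$, the map $\Phi_0$ identifies the new free part with a Hamiltonian theory times a Gaussian one.

\emph{Step 2: the interactions.} Choose $\frac12=\epsilon_3>\epsilon_4>\dots>\frac14$. Suppose that $S_3,\dots,S_{k-1}$ are transgressed on $\{t<\epsilon_k\}$. The proof of Theorem~\ref{t:cylinder} gives $R_k$ on this collar. Multiply a density for $R_k$ by a cutoff supported in $[0,\epsilon_k)$ and equal to $1$ on $[0,\epsilon_{k+1}]$. The resulting flow is defined on $M$, does not change lower orders, and makes $S_k$ transgressed on $\{t<\epsilon_{k+1}\}$. In the limit we get a theory on $M$ that equals $\F_H\times\G'$ on $\{t<\frac14\}$.

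\emph{Step 3: the axioms.} On this collar a density for $S$ differs from that of \eqref{e:ham} plus the Gaussian term by a total derivative $d_M\theta$. Subtract $d_M(\chi'\theta)$, where $\chi'$ is a cutoff equal to $1$ near $\Sigma$. Near $\Sigma$, the only normal derivative in the new density is the one in $\frac12b(Z,d_IZ)$. Tangential integrations by parts give no boundary terms, because $\Sigma$ is closed. So \eqref{e:bvbfv} holds with
\[
\pi=z|_{t=0}\in\Gamma(V),\qquad\alpha^\partial=\pm\tfrac12b(z,\delta z).
\]
The map $\pi$ is a split linear surjection, and $b$ is fiberwise nondegenerate. Since $y$ enters $S$ only through $\rho\Theta$, the component $Qz$ is, up to sign, the Hamiltonian vector field of $\Theta$ at $z$. Thus $Q$ is projectable, with $S^\partial=\pm\Theta|_{t=0}$, and $\{\Theta,\Theta\}=0$.
\end{proof}

By Remark~\ref{r:quasi}, this strict theory is quasiisomorphic to $\F$, as asked in \cite{SCS}. Unlike in \cite{CC}, no boundary condition is imposed on the Gaussian fields, since near $\Sigma$ they decouple completely.

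\subsection{Examples}

\paragraph{Elliptic theories.} Let $(E,D)$ be an elliptic complex, as required in \cite{Cos,CG}, with $D\colon E^i\to E^{i+1}$ of order $m_i$. Skew-adjointness gives $m_i=m_{-i}$. Give $E^i$ the weight $w_i$, where $w_0=\frac12(1-m_0)$ and $w_{i+1}=w_i+m_i$. Then $w_i+w_{1-i}=1$, and every nonzero covector is non-characteristic. So Theorem~\ref{t:boundary} applies on every compact manifold with boundary.

In the remaining examples $E$ lies in degrees $-1,\dots,2$. By duality it suffices to check that the symbol of the gauge transformations is injective, and that its image is the kernel of the symbol of the field equations.

\paragraph{Nambu--Goto and Jacobi actions.} Expand around an extremal immersion $x$, of any dimension, with nondegenerate induced metric. Give the field and the ghost weight $-\frac12$. The gauge symbol is $dx$. The symbol of the field equations is a nonzero multiple of $p^2$ times the normal projection. So non-null covectors are non-characteristic. The Jacobi action is the one-dimensional case, for the Jacobi metric.

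\paragraph{Plebanski theory.} Let $n=4$, with classical action $\int\langle B,F_\omega\rangle+\frac12\varphi(B,B)$. The multiplier $\varphi$ has the $20$ components of an algebraic curvature tensor. Expand around a solution with $B=\star(e\wedge e)$ and $e$ a coframe. Give weight $-\frac32$ to the diffeomorphism ghost, $-\frac12$ to $B$ and the Lorentz ghost, $\frac12$ to $\omega$, and $\frac32$ to $\varphi$. For a perturbation $(\beta,\alpha,f)$ of $(B,\omega,\varphi)$ the symbol equations are
\[
f'(B,\beta)=0\ \text{ for all }f',\qquad p\wedge\beta+[\alpha,B]=0,\qquad p\wedge\alpha+f(B)=0.
\]
The map $f\mapsto f(B)$ is injective, so the first equation has $36-20=16$ independent solutions. These are $\beta=2\star(e\wedge\varepsilon)$, with $\varepsilon$ a perturbation of $e$. The second equation is then the symbol of the torsion equation, and it determines $\alpha$ from $\varepsilon$.

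Pair the third equation with solutions of the first. This eliminates $f$ and gives the symbol of the Einstein equations for the metric perturbation $h$, namely
\[
p^2h_{\mu\nu}-2p^\lambda p_{(\mu}h_{\nu)\lambda}+p_\mu p_\nu h^\lambda{}_\lambda=0.
\]
If $p^2\neq0$, it forces $h_{\mu\nu}=p_{(\mu}\xi_{\nu)}$ for some $\xi$. So $(\varepsilon,\alpha)$ is pure gauge, whence $p\wedge\alpha=0$ and $f=0$. The gauge symbol is injective, because $p_{(\mu}\xi_{\nu)}=0$ implies $\xi=0$, and the Lorentz algebra acts freely on $e$. Hence Theorem~\ref{t:boundary} applies to every non-null boundary.

\appendix
\section{Proofs of Lemmas \ref{l:darboux} and \ref{l:strict}}\label{a:alg}

\subsection{Idempotents and forms}

\begin{proof}[Proof of Lemma~\ref{l:darboux}]
(1) In case (C) this is the Quillen--Suslin theorem: finitely generated projective modules over a polynomial ring over a field are free \cite{Lam}. In case (W), let $e_0$ be the diagonal part of the idempotent $e$. The operator $U=ee_0+(1-e)(1-e_0)$ has diagonal part $1$, so it is unipotent and invertible. It satisfies $eU=Ue_0$, and the image of $e_0$ is a weighted bundle.

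(2) Suppose first that $\beta^\flat=\beta_0^\flat(1+\nu)$, where $\beta_0$ is a nondegenerate form of the same symmetry and $\nu$ is nilpotent. Then $\nu$ is self-adjoint for $\beta_0$. So the polynomial $(1+\nu)^{-1/2}$ pulls $\beta$ back to $\beta_0$. This settles case (W), with $\beta_0$ the diagonal part and $G=0$.

In case (C), let $x$ be one of the derivatives $\partial_i$, and write $\beta^\flat=\sum_{k=0}^mB_kx^k$ with $B_k$ free of $x$. Each term defines a form with the symmetry of $\beta$. If $m\ge2$, pull $\beta\oplus\hyp(X)$ back by the automorphism
\[
(u,g,\lambda)\mapsto(u,\;g+xu,\;\lambda+B_mx^{m-1}u).
\]
The adjoint of $x$ is $-x$, so this cancels $B_mx^m$. The new mixed terms have degrees $1$ and $m-1$ in $x$. Repeating, we reach $m\le1$.

Setting $x=0$ now shows that $B_0$ is invertible. The inverse of $1+B_0^{-1}B_1x$ is polynomial in $x$, so $\nu=B_0^{-1}B_1x$ is nilpotent. By the first paragraph, the form is isometric to the one given by $B_0$. We eliminate the other derivatives in the same way.
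\end{proof}

\subsection{The self-dual model}

For complexes with three terms, a similar construction is used in \cite{OT}.

\begin{proof}[Proof of Lemma~\ref{l:strict}]
Let $\beta=b_W^\flat$. The differential of $W^!$ is $(d\lambda)(w)=-(-1)^{|\lambda|}\lambda(dw)$. The shifted cone
\[
C^i=W^i\oplus(W^!)^{i-1},\qquad d_C(w,\lambda)=(dw,\beta w-d\lambda)
\]
is contractible. So $V^0=C^0/d_CC^{-1}$ is a bundle, on which $d_C$ is split injective. Put $V^i=(W^!)^i$ for $i<0$ and $V^i=W^i$ for $i>0$, with their own differentials. Join them by
\[
V^{-1}\to V^0,\quad\lambda\mapsto[(0,-\lambda)],\qquad\quad V^0\to V^1,\quad[(w,\lambda)]\mapsto dw.
\]
Define $r$ to be $\beta$ in negative degrees, $w\mapsto[(w,0)]$ in degree $0$, and the identity in positive degrees. This is a chain map. Its shifted cone contains that of the identity of $W^{>0}$ as a degreewise split subcomplex. The quotient is $\cdots\to C^{-1}\to C^0\to V^0\to0$, which is contractible. Hence $r$ is a homotopy equivalence.

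For $i>0$ set $b(\lambda,w)=\lambda(w)$ on $V^{-i}\times V^i$, and extend by skew-symmetry. On $C^0$ define the skew form
\[
b\big((w,\lambda),(w',\lambda')\big)=b_W(w,w')-(d\lambda)(w')+(-1)^{|w||w'|}(d\lambda')(w).
\]
It equals $(\beta w-d\lambda)(w')\pm\lambda'(dw)$. So its operator is $d_C\colon C^0\to C^1\cong(C^0)^!$, and it descends to $V^0$. There $b^\flat$ has a left inverse, and by taking adjoints also a right inverse. Thus $b$ is nondegenerate, and $r^*b=b_W$ by construction. On $V^{-i-1}\times V^i$, for every $i\ge0$, the equation $qb=0$ reduces to the definition of $d\lambda$. So $b$ is closed.

The form $b$ is already algebraic outside degree $0$. Take $G$ from Lemma~\ref{l:darboux}(2) for $b|_{V^0}$. Let $K$ be the contractible complex $G\xrightarrow{1}G$ in degrees $0$ and $1$. Add $K\oplus K^!$ to $V$, with its hyperbolic form, which is closed. This adds $\hyp(G)$ in degree $0$. Transporting the differential and $r$ along the isometry of Lemma~\ref{l:darboux}(2) makes $b$ algebraic.
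\end{proof}

\begin{thebibliography}{AKSZ97}
\small
\bibitem[AKSZ97]{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz, O. Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A 12 (1997).
\bibitem[BG09]{BG} G. Barnich, M. Grigoriev, \emph{A Poincar\'e lemma for sigma models of AKSZ type}, arXiv:0905.0547.
\bibitem[BH96]{BH} G. Barnich, M. Henneaux, \emph{Isomorphisms between the Batalin--Vilkovisky antibracket and the Poisson bracket}, arXiv:hep-th/9601124.
\bibitem[BY16]{BY} D. Butson, P. Yoo, \emph{Degenerate classical field theories and boundary theories}, arXiv:1611.00311.
\bibitem[CC25]{CC} G. Canepa, A. S. Cattaneo, \emph{BV pushforward of Palatini--Cartan gravity}, arXiv preprint, July 2025.
\bibitem[CM26]{CM} A. S. Cattaneo, P. Mnev, \emph{BV pushforward as a quasi-isomorphism}, arXiv:2605.30558.
\bibitem[CMR14]{CMR} A. S. Cattaneo, P. Mnev, N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. 332 (2014).
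\bibitem[CS17]{CS17} A. S. Cattaneo, M. Schiavina, \emph{On time}, Lett. Math. Phys. 107 (2017).
\bibitem[CS19]{CS19} A. S. Cattaneo, M. Schiavina, \emph{BV-BFV approach to General Relativity: Palatini--Cartan--Holst action}, Adv. Theor. Math. Phys. 23 (2019).
\bibitem[Cos11]{Cos} K. Costello, \emph{Renormalization and Effective Field Theory}, AMS, 2011.
\bibitem[CG21]{CG} K. Costello, O. Gwilliam, \emph{Factorization Algebras in Quantum Field Theory}, vol. 2, Cambridge University Press, 2021.
\bibitem[DN55]{DN} A. Douglis, L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955).
\bibitem[DGH90]{DGH} A. Dresse, P. Gr\'egoire, M. Henneaux, \emph{Path integral equivalence between the extended and non-extended Hamiltonian formalisms}, Phys. Lett. B 245 (1990).
\bibitem[FH89]{FH} J. Fisch, M. Henneaux, \emph{Antibracket--antifield formalism for constrained Hamiltonian systems}, Phys. Lett. B 226 (1989).
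\bibitem[Gri12]{Gri} M. Grigoriev, \emph{Parent formulations, frame-like Lagrangians, and generalized auxiliary fields}, arXiv:1204.1793.
\bibitem[GD00]{GD} M. Grigoriev, P. H. Damgaard, \emph{Superfield BRST charge and the master action}, Phys. Lett. B 474 (2000).
\bibitem[Kar75]{Kar} M. Karoubi, \emph{Localisation de formes quadratiques II}, Ann. Sci. \'Ec. Norm. Sup. 8 (1975).
\bibitem[Kas95]{Kas} M. Kashiwara, \emph{Algebraic study of systems of partial differential equations}, M\'em. Soc. Math. France 63 (1995).
\bibitem[Lam06]{Lam} T. Y. Lam, \emph{Serre's Problem on Projective Modules}, Springer, 2006.
\bibitem[MS22]{MS} S. Martinoli, M. Schiavina, \emph{BV analysis of Polyakov and Nambu--Goto theories with boundary}, Lett. Math. Phys. 112 (2022).
\bibitem[MSW19]{MSW} P. Mnev, M. Schiavina, K. Wernli, \emph{Towards holography in the BV-BFV setting}, arXiv:1905.00952.
\bibitem[OT23]{OT} J. Oh, R. P. Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023).
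\bibitem[Rab20]{Rab} E. Rabinovich, \emph{Factorization algebras for classical bulk-boundary systems}, arXiv:2008.04953.
\bibitem[Ran80]{Ran} A. Ranicki, \emph{The algebraic theory of surgery I}, Proc. London Math. Soc. 40 (1980).
\bibitem[Sch15]{Sch} M. Schiavina, \emph{BV-BFV approach to General Relativity}, PhD thesis, Universit\"at Z\"urich, 2015.
\bibitem[Sha15]{Sha} A. A. Sharapov, \emph{Variational tricomplex of a local gauge system, Lagrange structure and weak Poisson bracket}, Int. J. Mod. Phys. A 30 (2015).
\bibitem[SCS21]{SCS} F. M. Castela Sim\~ao, A. S. Cattaneo, M. Schiavina, \emph{BV equivalence with boundary}, arXiv:2109.05268.
\end{thebibliography}

\end{document}
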